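\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Modulus of continuity for $\La$-Fleming-Viot processes]
{A short proof of the modulus of continuity\\ for a class of $\La$-Fleming-Viot processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zhou proved a one-sided modulus of continuity for the ancestry
process of a $\La$-Fleming-Viot process with Brownian motion, assuming
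that the $\La$-coalescent reaches $m$ blocks in mean time
$O(m^{-\al})$. We derive their theorem from one Borel-Cantelli estimate
on deterministic grids and one inequality at the maximum point of a
continuous function. The proof yields the modulus $C\sqrt{t\log(1/t)}$
for every $C>\sqrt{2+2/\al}$, a threshold known to be sharp for the
Kingman and Beta coalescents. As applications, we recover their theorems
on the modulus of continuity, compactness and Hausdorff dimension of the
support and range. The dimension bounds no longer need an extra
condition on the coalescence rates.
\end{abstract}
\maketitle

\section{Introduction}

A $\La$-Fleming-Viot process describes the spatial distribution of a
population of unit mass whose genealogy is a $\La$-coalescent. In this
paper the individuals move as Brownian motions in $\RR^d$, and the
question is how fast the occupied region can spread.

For superBrownian motion this was answered by Dawson, Iscoe and Perkins
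\cite{DIP}, who found a modulus of continuity valid for all ancestral
paths at once. See Section III.1 of Perkins \cite{Per} for an account,
and Holmes and Perkins \cite{HP} for a counterpart for lattice models.
For the classical Fleming-Viot process, Dawson and Hochberg \cite{DH}
obtained compactness of the support and the dimension bound two at fixed
times, and Reimers \cite{Rei} made the dimension bound uniform in time.

Using the lookdown construction of Donnelly and Kurtz \cite{DK}, Liu and
Zhou \cite{LZ12} carried the fixed-time results over to
$\La$-coalescents that come down from infinity at a polynomial rate. The
main theorem of their next paper \cite[Theorem 4.1]{LZ15} says that,
uniformly over short time intervals $[r,s]$, every particle alive at
time $s$ is within $C\sqrt{(s-r)\log(1/(s-r))}$ of its ancestor at time
$r$. Its proof has three stages. Each dyadic interval is cut at
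infinitely many random coalescence times, and the displacements over the
pieces are summed. Two further chains of dyadic intervals then give the
bound for dyadic $r$ and $s$. Finally, an approximation extends it to
real times. In \cite{LZ22} the same authors identified the exact
constant under further hypotheses on $\La$, by combining this method
with a finer partition scheme from \cite{DIP}.

We give a proof that needs none of the three stages. An ancestor whose
descendants survive for a prescribed time must occupy a low level. It is
therefore enough to control a deterministic finite family of Brownian
paths at each scale, which a union bound does. This controls every
ancestral path over all of $[r,s]$ except a small final fraction. The
final fraction needs no estimate of its own: we choose $r$ to be the
time at which the desired bound fails by the largest amount, and find a
later time at which it fails by more. The argument treats all real times
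directly and reaches the constant of \cite{LZ22} under the hypothesis of
\cite{LZ15}. The whole proof is in Section \ref{s51}.

Several ingredients are borrowed. Looking only at paths whose
descendants survive one more grid step is the idea behind the
superBrownian modulus in \cite{DIP} and \cite[Section III.1]{Per}, where
it is combined with the branching property and with chaining. That
ancestors fill the lowest levels is \cite[Lemma 3.1]{LZ12}; we reprove
what we use of it. Improving Markov's inequality by independence over
subintervals is a standard device, and the choice of a maximum point is
a form of the familiar absorption argument of analysis. The deduction of
support properties from the ancestral modulus follows \cite{LZ15}.

Sections \ref{s2} and \ref{s3} describe the coalescent and the lookdown
construction. Section \ref{s4} states the results and Section \ref{s5}
proves them. Results of \cite{LZ12,LZ15,LZ22} are numbered as in the
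arXiv versions.

\section{The $\La$-coalescent}\label{s2}

Write $\NN=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and let $\La$ be a
finite measure on $[0,1]$. The {\it $\La$-coalescent}
$(\Pi(t))_{t\geq0}$ of Pitman \cite{Pit} and Sagitov \cite{Sag} is a
process of partitions of $\NN$, started here from singletons. Its
restriction to each $[n]$ is a Markov chain in which, when $b$ blocks
are present, any given $k\geq2$ of them merge at rate
\[
\lambda_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\La(dx).
\]

Let $\#\Pi(t)$ be the number of blocks. The speed of coming down from
infinity is measured by the times
\[
T_m=\inf\{t\geq0:\#\Pi(t)\leq m\}.
\]
Since $\#\Pi$ is nonincreasing, Markov's inequality gives
\begin{equation}\label{markov}
\PP(\#\Pi(t)>m)\leq\PP(T_m\geq t)\leq \EE T_m/t .
\end{equation}

\section{The $\La$-Fleming-Viot process and its lookdown construction}\label{s3}

This section recalls the model of \cite{DK,BB} used in \cite{LZ15} and
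checks the elementary properties that we need.

\subsection{Lookdown construction}

Let $Q_x$ be the law of the random subset of $\NN$ that contains each
integer independently with probability $x$, and put
\[
\nu=\La(\{0\})\sum_{i<j}\delta_{\{i,j\}}+\int_{(0,1]}Q_x\,x^{-2}\La(dx).
\]
Then
\begin{equation}\label{rates}
\nu\{J:J\cap[b]=A\}=\lambda_{b,k}\qquad
\text{for }A\subseteq[b]\text{ with }\#A=k\geq2 .
\end{equation}
The {\it birth events} are the points $(t,J)$ of a Poisson point process
with intensity $dt\otimes\nu$. Almost surely no event occurs at any
given deterministic time.

There is one particle at each {\it level} $k\in\NN$. At an event
$(t,J)$, the levels in $J$ receive copies of the particle at level
$\min J$, and the other particles move up, keeping their order. Thus the
parent of level $k$ is
\[
p_J(k)=\begin{cases}\min J,&k\in J,\\
k-(\#(J\cap[k])-1)^+,&k\notin J.\end{cases}
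\]
Two distinct levels have the same parent exactly when both lie in $J$,
and
\begin{equation}\label{segment}
p_J([b])=\big[\,b-(\#(J\cap[b])-1)^+\big].
\end{equation}
Moreover, $p_J$ is the identity on $[b]$ unless $\#(J\cap[b])\geq2$. By
\eqref{rates}, only finitely many events therefore affect the first $b$
levels in bounded time.

Take an exchangeable sequence $(X_k(0))_{k\geq1}$ in $\RR^d$ and
independent standard $d$-dimensional Brownian motions $(B_k)_{k\geq1}$,
these two families and the birth events being independent. The position
$X_k$ of the particle at level $k$ follows the increments of $B_k$,
except that $X_k(t)=X_{p_J(k)}(t-)$ at each event $(t,J)$. We set
$X_k(0-)=X_k(0)$.

By Donnelly and Kurtz \cite{DK} (see Theorem 3.2 there, and \cite{BB}),
there is a probability-measure-valued process $X$, right continuous in
the weak topology, such that for each fixed $t\geq0$ the sequence
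$(X_k(t))_{k\geq1}$ is exchangeable and
\begin{equation}\label{empirical}
X(t)=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\delta_{X_k(t)}\qquad\text{a.s.}
\end{equation}
This $X$ is the {\it $\La$-Fleming-Viot process}. These facts about $X$
are used only in the applications, not in Theorem \ref{main}.

\subsection{The $\La$-coalescent in the lookdown construction}

For $0\leq r\leq s$, let $L_j^s(r)$ be the level obtained from $j$ by
applying the parent maps of the events in $[r,s]$, latest first. It is
the level, just before time $r$, of the ancestor of the particle at
level $j$ at time $s$. If no event occurs at time $t\leq s$, then by
definition
\begin{equation}\label{flow}
L_j^s(r)=L_i^t(r)\quad\text{for all }r\leq t,
\qquad\text{where }i=L_j^s(t).
\end{equation}
Let $N^{r,s}=\#\{L_j^s(r):j\in\NN\}$ be the number of ancestors. It
depends only on the events in $[r,s]$.

\begin{lemma}\label{levels}
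For fixed $r<s$, the variable $N^{r,s}$ has the law of $\#\Pi(s-r)$.
Moreover, whenever $r<t\leq s$ and no event occurs at time $t$,
\begin{equation}\label{low}
L_j^s(r)\leq N^{r,t}\qquad\text{for all }j\in\NN.
\end{equation}
\end{lemma}

\begin{proof}
Trace the levels in $[n]$ backwards from time $s$. By \eqref{segment}
their ancestors always fill an initial segment $[b]$, and by
\eqref{rates} any given $k$ of these merge at rate $\lambda_{b,k}$.
Letting $n\to\infty$ gives the first claim. Likewise, \eqref{segment}
shows that $\{L_i^t(r):i\in\NN\}$ is an initial segment of $\NN$, so its
elements are at most $N^{r,t}$. By \eqref{flow} it contains $L_j^s(r)$.
\end{proof}

\subsection{Ancestry process}

The {\it ancestral path} of the particle at level $j$ at time $s$ is
\[
X_{j,s}(r)=X_{L_j^s(r)}(r-),\qquad 0\leq r\leq s.
\]
It ends at $X_{j,s}(s)=X_j(s)$. The {\it maximal dislocation} over
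$[r,s]$ is
\[
H(r,s)=\sup_{j\in\NN}|X_j(s)-X_{j,s}(r)|.
\]

\begin{lemma}\label{paths}
Almost surely all the paths $X_{j,s}$ are continuous. For fixed $j$ and
$s$, the process $X_{j,s}(s-u)-X_{j,s}(s)$, $0\leq u\leq s$, is a
standard Brownian motion.
\end{lemma}

\begin{proof}
The function $L_j^s$ has finitely many steps, and at each event a
particle takes the position of its parent. So $X_{j,s}$ has no jumps,
and it follows the increments of $B_k$ while $L_j^s=k$. Given the birth
events, it is thus pieced together from finitely many independent
Brownian segments over deterministic intervals. It therefore has
Brownian increments, and so does its time reversal.
\end{proof}

\section{Some properties of the $\La$-Fleming-Viot process}\label{s4}

\subsection{Main results}

Put $h(t)=\sqrt{t\log(1/t)}$ and $h(0)=0$, so that $h$ is continuous and
increasing on $[0,1/e]$. For $A\subseteq\RR^d$ let $\BB(A,\rho)$ be the
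set of points at distance at most $\rho$ from $A$, and let $\dim A$ be
its Hausdorff dimension. The {\it range} $\cR(I)$ over a time interval
$I$ is the closure of $\bigcup_{t\in I}\supp X(t)$. Our only hypothesis
is the following one from \cite{LZ15}.

\medskip
\noindent{\bf Assumption I}: For some $\al>0$,
\[
\limsup_{m\to\infty}m^{\al}\,\EE T_m<\infty .
\]

\begin{theorem}\label{main}
Suppose that Assumption I holds, and let $T>0$ and $C>\sqrt{2+2/\al}$.
There is a random variable $\theta\in(0,1/e]$ such that, almost surely,
\[
H(r,s)\leq C\,h(s-r)\qquad
\text{for all }r,s\in[0,T]\text{ with }0<s-r\leq\theta .
\]
\end{theorem}

\begin{theorem}\label{support}
Suppose that Assumption I holds, and let $t\geq0$ and
$C>\sqrt{2+2/\al}$. There is a random variable $\theta'\in(0,1)$ such
that, almost surely,
\[
\supp X(t+u)\subseteq\BB\big(\supp X(t),C\,h(u)\big)
\qquad\text{for all }0<u\leq\theta' .
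\]
\end{theorem}

\begin{theorem}\label{compact}
Suppose that Assumption I holds. Almost surely, $X(t)$ has compact
support at every $t>0$, and on the event that $X(0)$ has compact
support, every range $\cR([0,t))$ is compact.
\end{theorem}

\begin{theorem}\label{dimension}
Suppose that Assumption I holds. Almost surely, for all $t>0$ and all
$0<\sigma<T$,
\[
\dim\supp X(t)\leq 2/\al\qquad\text{and}\qquad
\dim\cR([\sigma,T))\leq 2+2/\al .
\]
\end{theorem}

\begin{remark}
Theorems \ref{main}--\ref{compact} are Theorems 4.1--4.3 of \cite{LZ15},
where the constant is larger and depends on $d$. By
\cite[Theorem 4.1]{LZ22}, the threshold $\sqrt{2+2/\al}$ in Theorem
\ref{main} cannot be lowered for Kingman's coalescent ($\al=1$) or for
the Beta$(2-\beta,\beta)$-coalescent with $1<\beta<2$ ($\al=\beta-1$).
We neither use nor reprove that lower bound.
\end{remark}

\subsection{A sufficient condition}

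Let $\lambda_b=\sum_{k=2}^b\binom bk\lambda_{b,k}$. Theorems 4.5 and 4.6
of \cite{LZ15} give the bounds of Theorem \ref{dimension} under their
Condition A,
\[
\limsup_{m\to\infty}m^{\al}\sum_{b>m}\lambda_b^{-1}<\infty .
\]
As noted in \cite[Remark 4.7]{LZ15}, this implies Assumption I with the
same $\al$. Indeed, the block count of $\Pi$ restricted to $[n]$ visits
each value $b$ at most once, for a mean time $\lambda_b^{-1}$. Its
hitting time of $[m]$ increases to $T_m$ as $n\to\infty$, whence
$\EE T_m\leq\sum_{b>m}\lambda_b^{-1}$. So Theorem \ref{dimension}
contains both of those theorems.

\section{Proofs of Theorems \ref{main}--\ref{dimension}}\label{s5}

\subsection{Modulus of continuity for the ancestry process}\label{s51}

Fix $T>0$ and $C>c>\sqrt{2+2/\al}$. For $n\geq1$ define a time scale, a
mesh and a number of levels by
\[
\ep_n=e^{-\sqrt n},\qquad \delta_n=\ep_n/n,\qquad
m_n=\big\lceil(n^2/\delta_n)^{1/\al}\big\rceil ,
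\]
and let $G_n$ be the set of multiples of $\delta_n$ in $[0,T]$. Since
$\ep_{n+1}/\ep_n\to1$ and $\delta_n/\ep_n\to0$, we have
$h(\ep_{n+1})/h(\ep_n)\to1$ and $h(2\delta_n)/h(\ep_n)\to0$. Hence, for
all large $n$,
\begin{equation}\label{room}
2\delta_n<\ep_{n+1}\qquad\text{and}\qquad
c\,h(\ep_n)+C\,h(2\delta_n)<C\,h(\ep_{n+1}).
\end{equation}

\begin{lemma}\label{grid}
Under Assumption I, almost surely, for all large $n$ and all $t\in G_n$:
\begin{itemize}
\item[(a)] $N^{t,t+\delta_n}\leq m_n$;
\item[(b)] $|X_{i,t}(t)-X_{i,t}(r)|\leq c\,h(\ep_n)$ for all $i\leq m_n$
and all $r\in[(t-\ep_n)^+,t]$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $K$ with $\EE T_m\leq Km^{-\al}$ for large $m$. Fix a large $n$
and $t\in G_n$.

Cut $[t,t+\delta_n]$ into $n$ intervals $[u,v]$ of equal length. By
\eqref{flow}, the map $j\mapsto L_j^{t+\delta_n}(t)$ is almost surely
the composition of the $n$ maps $j\mapsto L_j^v(u)$. So
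$N^{t,t+\delta_n}$ is at most the minimum of the $n$ independent
variables $N^{u,v}$. By Lemma \ref{levels} and \eqref{markov}, (a) fails
with probability at most
\[
\big(n\,\EE T_{m_n}/\delta_n\big)^n\leq(K/n)^n .
\]

Choose $a<1/2$ with $\eta:=ac^2-1-1/\al>0$. By Lemma \ref{paths} and
Doob's inequality for the submartingale $\exp(a|B_1(u)|^2/\ep_n)$,
$u\leq\ep_n$, (b) fails with probability at most
\[
m_n\,\PP\Big(\sup_{u\leq\ep_n}|B_1(u)|>c\,h(\ep_n)\Big)
\leq m_n(1-2a)^{-d/2}\ep_n^{ac^2}.
\]

Now $\#G_n=O(n/\ep_n)$ and $m_n=O((n^3/\ep_n)^{1/\al})$. So the
probability that (a) or (b) fails for some $t\in G_n$ is
\[
O\Big(ne^{\sqrt n}(K/n)^n+n^{1+3/\al}e^{-\eta\sqrt n}\Big).
\]
This is summable, and the Borel-Cantelli lemma applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Almost surely no birth event occurs at a multiple of any $\delta_n$, and
there is a least $n_0\geq1$ such that \eqref{room}, (a) and (b) hold for
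all $n\geq n_0$ and $t\in G_n$. Put $\theta=\ep_{n_0}$.

Take any $s\in(0,T]$ and $j\in\NN$, and write $Y=X_{j,s}$. The
continuous function
\[
\varphi(u)=|Y(s)-Y(u)|-C\,h(s-u),\qquad (s-\theta)^+\leq u\leq s,
\]
attains its maximum at some point $r$. We must show that
$\varphi\leq0$. Since $\varphi(s)=0$, it suffices to show that $r=s$.

Suppose that $r<s$. Choose $n\geq n_0$ with $\ep_{n+1}<s-r\leq\ep_n$,
and let $t$ be the multiple of $\delta_n$ with
$\delta_n\leq s-t<2\delta_n$. By \eqref{room} we have $r<t<s$, so
$t\in G_n$. Since $t+\delta_n\leq s$, \eqref{low} and (a) give
\[
i:=L_j^s(t)\leq N^{t,t+\delta_n}\leq m_n .
\]
By \eqref{flow}, $Y=X_{i,t}$ on $[0,t]$, so (b) gives
$|Y(t)-Y(r)|\leq c\,h(\ep_n)$. Therefore
\begin{align*}
\varphi(r)-\varphi(t)
&\leq|Y(t)-Y(r)|+C\,h(s-t)-C\,h(s-r)\\
&\leq c\,h(\ep_n)+C\,h(2\delta_n)-C\,h(\ep_{n+1})<0
\end{align*}
by \eqref{room}. This contradicts the choice of $r$.
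\end{proof}

\subsection{Modulus of continuity and compactness for the support and range}

The following observation passes from particles to supports.

\begin{lemma}\label{closed}
Almost surely, for all $0\leq u<v$ and all closed $F\subseteq\RR^d$: if
$X_j(s)\in F$ for all $j\in\NN$ and $s\in[u,v)$, then
$\cR([u,v))\subseteq F$.
\end{lemma}

\begin{proof}
Almost surely \eqref{empirical} holds at all rational times. The
probability measures carried by $F$ form a weakly closed set. Hence
$X(s)(F)=1$ for rational $s\in[u,v)$, and by right continuity for all
$s\in[u,v)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{support}}]
Take $\theta$ from Theorem \ref{main} with $T=t+1$. By de Finetti's
theorem, given $X(t)$ each $X_i(t)$ has law $X(t)$. So almost surely
$X_i(t-)=X_i(t)\in\supp X(t)$ for all $i$. Theorem \ref{main} with $r=t$
and Lemma \ref{closed} now give
\begin{equation}\label{start}
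\cR([t,t+v))\subseteq\BB\big(\supp X(t),C\,h(v)\big),
\qquad 0<v\leq\theta .
\end{equation}
For $0<u\leq\theta':=\theta/2$, let $v\downarrow u$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{compact}}]
Fix $0<\sigma<T$ and take $\theta$ from Theorem \ref{main} for the
interval $[0,T+1]$. Let $n$ be so large that
$2\delta_n\leq\theta\wedge\sigma$ and Lemma \ref{grid}(a) holds, and put
$\rho_n=C\,h(2\delta_n)$. For $t\in G_n$, every particle alive during
$[t+\delta_n,t+2\delta_n)$ is within $\rho_n$ of its ancestor at time
$t$. By \eqref{low}, the level of that ancestor is at most $m_n$. So
Lemma \ref{closed} gives
\begin{equation}\label{cover}
\cR([t+\delta_n,t+2\delta_n))\subseteq
\bigcup_{i\leq m_n}\BB(\{X_i(t)\},\rho_n),\qquad t\in G_n .
\end{equation}
These finitely many time intervals cover $[\sigma,T)$, so
$\cR([\sigma,T))$ is compact. Letting $\sigma\downarrow0$ and
$T\uparrow\infty$ along sequences proves the first assertion. If
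$\supp X(0)$ is compact, then \eqref{start} with $t=0$ shows that
$\cR([0,v))$ is compact for small $v$, and the second assertion follows.
\end{proof}

\subsection{Upper bounds on Hausdorff dimensions for the support and range}

\begin{proof}[{\bf Proof of Theorem \ref{dimension}}]
Fix $0<\sigma<T$. Almost surely, for all large $n$, \eqref{cover} covers
every $\supp X(t)$ with $t\in[\sigma,T)$ by $m_n$ balls of radius
$\rho_n$, and it covers $\cR([\sigma,T))$ by $m_n\#G_n$ such balls. We
have
\[
m_n=\ep_n^{-1/\al+o(1)},\qquad \#G_n=\ep_n^{-1+o(1)},\qquad
\rho_n=\ep_n^{1/2+o(1)} .
\]
Thus $m_n\rho_n^{\gamma}\to0$ for $\gamma>2/\al$, and
$(m_n\#G_n)\rho_n^{\gamma}\to0$ for $\gamma>2+2/\al$. This proves both
bounds on $[\sigma,T)$. Finally, let $\sigma\downarrow0$ and
$T\uparrow\infty$ along sequences.
\end{proof}

\end{document}
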